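\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathcal A}
\newcommand{\fI}{\mathfrak I}
\newcommand{\fP}{\mathfrak P}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tor}{\mathrm{tors}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
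\newcommand{\lat}[4]{\left[\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right]}

\begin{document}

\title[Torsion of $\Q$-curves over $\Q(3^\infty)$]{Torsion subgroups of $\Q$-curves over the compositum of all cubic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Q(d^\infty)$ be the compositum of all number fields of degree $d$, and let $E$ be an elliptic curve over $\Q(3^\infty)$ that is geometrically isogenous to each of its Galois conjugates. We prove that the torsion subgroup of $E(\Q(3^\infty))$ is finite, with exactly 13 possibilities for its $2$-primary part and exactly 16 for its odd part. The primes that occur are $2,3,5,7,13,19$ and $37$. For all $d$ and $n$ we also bound uniformly the torsion of those elliptic curves over $\Q(d^\infty)$ whose conjugates lie in at most $n$ isogeny classes.
\end{abstract}

\maketitle

\section{Introduction}

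Mazur \cite{mazur1} determined the torsion subgroups of elliptic curves over $\Q$, and Merel \cite{merel} bounded the torsion over a number field in terms of its degree. Much less is known over fields of infinite degree, such as the compositum $\Q(d^\infty)$ of all number fields of degree $d$. For curves defined over $\Q$, the case $d=2$ was settled by Laska and Lorenz \cite{laska} and Fujita \cite{fujita}. The answer for $d=3$ is as follows.

\begin{theorem}[Daniels, Lozano-Robledo, Najman, Sutherland \cite{DLNS}]\label{thm-old}
The groups that arise as $E(\Q(3^\infty))_\tor$ for an elliptic curve $E/\Q$ are
\[
\begin{array}{ll}
\Z/2\Z\oplus\Z/2M\Z, & M=1,2,4,5,7,8,13,\\
\Z/4\Z\oplus\Z/4M\Z, & M=1,2,4,7,\\
\Z/6\Z\oplus\Z/6M\Z, & M=1,2,3,5,7,\\
\Z/2M\Z\oplus\Z/2M\Z, & M=4,6,7,9.
\end{array}
\]
\end{theorem}

Similar lists are now known over the composita attached to $D_4$ and $A_4$ \cite{daniels,DDH} and over $\Q^{\rm ab}$ \cite{chou}. All of them concern curves defined over $\Q$, and their proofs use the classification of rational isogenies. In this article we allow the curve itself to be defined over the infinite extension.

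\begin{definition}
An elliptic curve over a subfield of $\Qbar$ is a \emph{$\Q$-curve} if it is isogenous over $\Qbar$ to all of its Galois conjugates.
\end{definition}

Curves with rational $j$-invariant and curves with complex multiplication (CM) are $\Q$-curves. Elkies \cite{elkies2} showed that every isogeny class of non-CM $\Q$-curves has a member over $\Q(2^\infty)$, and hence over $\Q(3^\infty)$. These classes come from rational points on the Atkin--Lehner quotients $X_0^*(M)$, for squarefree $M$, and no classification of such points is available.

The torsion of $\Q$-curves has been studied over quadratic fields by Le Fourn and Najman \cite{LFN}, and over number fields of odd degree by Cremona and Najman \cite{CN} and Novak \cite{novak}. Closest to our setting, Sairaiji and Yamauchi \cite{SY} bounded the torsion primes of central $\Q$-curves over a polyquadratic number field. Our main theorem requires no bound on the degree of a field of definition, and no condition on the isogenies to the conjugates.

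\begin{theorem}\label{thm-main}
Let $E$ be a $\Q$-curve over $\Q(3^\infty)$. Then $E(\Q(3^\infty))_\tor$ is finite. Its $2$-primary part is isomorphic to one of the $13$ groups
\[
\begin{array}{ll}
\Z/M\Z, & M=1,2,4,8,16,\\
\Z/2\Z\oplus\Z/2M\Z, & M=1,2,4,8,\\
\Z/4\Z\oplus\Z/4M\Z, & M=1,2,4,\\
\Z/8\Z\oplus\Z/8\Z, &
\end{array}
\]
and its odd part is isomorphic to one of the $16$ groups
\[
\begin{array}{ll}
\Z/M\Z, & M=1,3,5,7,9,13,15,19,21,37,\\
\Z/3\Z\oplus\Z/3M\Z, & M=1,3,5,7,\\
\Z/M\Z\oplus\Z/M\Z, & M=7,9.
\end{array}
\]
Every group in each list occurs.
\end{theorem}

In particular we obtain the analogue for $\Q$-curves of \cite[Theorem 5.1]{DLNS}.

\begin{corollary}
A $\Q$-curve over $\Q(3^\infty)$ has at most $5184$ torsion points over that field. The smallest abelian group in which all of these torsion subgroups embed is
\[
(\Z/8\Z\oplus\Z/16\Z)\oplus(\Z/9\Z)^2\oplus\Z/5\Z\oplus(\Z/7\Z)^2\oplus\Z/13\Z\oplus\Z/19\Z\oplus\Z/37\Z.
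\]
\end{corollary}

Uniform boundedness holds much more generally. The next theorem applies to every $\Q(d^\infty)$, with $r=d!$.

\begin{theorem}\label{thm-finite}
Let $L/\Q$ be a Galois extension, possibly infinite, whose residue degrees at $3$ and $5$ divide $r$. Let $E/L$ be an elliptic curve whose Galois conjugates lie in at most $n$ isogeny classes over $\Qbar$. Then each primary component of $E(L)_\tor$ has order at most $129\,(3n)^6\,5^{6r}$. In particular, $\#E(L)_\tor$ is bounded in terms of $n$ and $r$.
\end{theorem}

\begin{remark}
Theorem~\ref{thm-main} determines the $2$-primary and odd parts separately. We do not determine which pairs occur together; for instance, we do not know whether there can be a point of order $38$. We also do not prove a uniform bound for arbitrary elliptic curves over $\Q(3^\infty)$.
\end{remark}

The proofs combine Elkies's action of the Galois group on isogeny trees \cite{elkies2} with the formal immersion method of Mazur \cite{mazur2} and Kamienny \cite{kamienny}. That method was applied to quadratic $\Q$-curves by Ellenberg \cite{ellenberg} and Le Fourn \cite{lefourn}, and Le Fourn suggested that it should extend to central $\Q$-curves over larger fields. It works in every degree because the conjugates of a central curve have Tate parameters of distinct valuations, so that one term dominates their trace. Our group theory is done by hand. The facts we need about specific modular Jacobians are collected in \S\ref{sec-cusps}.

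\section{Notation and terminology}\label{sec-notation}

Put $F=\Q(3^\infty)$ and $F_2=\Q(2^\infty)$. We write $\Gamma_L=\Gal(\Qbar/L)$ and $\Gamma=\Gamma_\Q$, and $\chi$ is the cyclotomic character. By \cite[Lemma 3.2, Theorems 3.5 and 3.6]{DLNS}, $F$ is the maximal abelian extension of $F_2$ of exponent $3$. Thus $\Gamma_{F_2}$ is topologically generated by the squares in $\Gamma$, and $\Gamma_F$ by the cubes and commutators in $\Gamma_{F_2}$. In particular $\chi(\Gamma_F)=(\widehat\Z^\times)^6$, and the roots of unity in $F$ form the group $\mu_{504}$.

The $p$-primary part of an abelian group $A$ is $A(p)$, and $[g,h]=ghg^{-1}h^{-1}$. Square brackets $\lat abcd$ denote the set of matrices over $\Q_p$ whose entries lie in the fractional ideals generated by $a,b,c,d$.

For each prime $\ell$ we fix an embedding $\Qbar\subseteq\Qbar_\ell$, with valuation $v_\ell$, and an arithmetic Frobenius element $\phi_\ell\in\Gamma$. Unless we say otherwise, \emph{integral at $\ell$} refers to this embedding. If $j(E)$ is integral at $\ell$, then a Frobenius element of the base field acts on $T_pE$, for all $p\ne\ell$, as the Frobenius of an elliptic curve over the residue field \cite{ST}.

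\subsection{Determinants}
Let $E/L$ be an elliptic curve, let $N$ be a closed subgroup of the image of $\Gamma_L$ in $\GL(T_pE)$, and let $J$ be the $\Z_p$-span of $\{g-1:g\in N\}$. Every element of $J$ kills $E(L)(p)$. So if $E(L)$ has a point of order $p^k$, every scalar in $J$ is divisible by $p^k$. If $E(L)$ has a subgroup of order $p^s$, then
\begin{equation}\label{eq-det}
\det x\equiv0\quad\text{and}\quad \tr g\equiv1+\det g\pmod{p^s}\qquad(x\in J,\ g\in N).
\end{equation}

\subsection{Isogeny trees}
Suppose that $E$ does not have CM. Let $V_p=T_pE\otimes\Q$, and let $\mathcal T_p$ be the tree of homothety classes of lattices in $V_p$. The $\Qbar$-isomorphism classes of curves isogenous to $E$ correspond to tuples of vertices, one in each $\mathcal T_p$, equal to the class of $T_pE$ for almost all $p$. We call these vertices the \emph{coordinates} of the curve. An oriented path of length $k$ in $\mathcal T_p$ corresponds to a cyclic subgroup of order $p^k$ of the curve at its initial vertex.

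Let $k_E$ be the number field fixed by the stabilizer in $\Gamma$ of the isogeny class of $E$. For $\sigma\in\Gamma_{k_E}$ and an isogeny $\mu\colon{}^\sigma E\to E$, the map $g_\sigma=\mu\circ\sigma$ is an automorphism of $V_p$. This defines a continuous homomorphism $\Gamma_{k_E}\to\PGL(V_p)$, whose image we denote by $G_p$. The resulting action on tuples of vertices is the Galois action on $j$-invariants. Being compact, $G_p$ stabilizes a vertex or an edge $Z_p$ of $\mathcal T_p$. We fix such a choice, taking the vertex of $E$ for almost all $p$; see \cite{elkies2}.

Suppose now that $j(E)$ is not integral at $\ell$. For each $p$, the subgroup $\mu_{p^\infty}$ of the Tate curve determines an end of $\mathcal T_p$, and we call the direction toward it \emph{up}. A step up replaces the Tate parameter $q$ by $q^p$. For $p\neq\ell$, an upward path of length $k$ gives a point of $X_0(p^k)$ in the residue disc of $\infty$, whose $q$-coordinate is the Tate parameter of the initial curve.

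Fix the coordinates at a finite set $S$ of primes and let the others range over the $Z_p$. We call the resulting set of curves a \emph{cube}. Its Tate parameters are
\begin{equation}\label{eq-cube}
q^d\qquad(d\mid M),
\end{equation}
where $q$ belongs to the lowest curve and $M$ is the product of the primes $p\notin S$ for which $Z_p$ is an edge.

\section{Finiteness results}

Let $\pi$ be an idempotent of rank one in $\End(V_p)$. Choose an eigenbasis, in which $\pi=\diag(0,1)$. The lattices stable under $\pi$ form a line in $\mathcal T_p$, the \emph{apartment} of $\pi$. For an invertible $g=\mat abcd$ put $\kappa(g)=bc/\det g$ and $\pi'=g\pi g^{-1}$. A direct calculation gives
\begin{equation}\label{eq-kappa}
\det(\pi+\pi')=-\kappa(g),\qquad \tr(\pi\pi')=1+\kappa(g),\qquad \pi\pi'+\pi'\pi=\pi+\pi'+\kappa(g).
\end{equation}

\begin{lemma}\label{lem-kappa}
Let $G\subseteq\PGL(V_p)$ be a compact subgroup with $v_p(\kappa(g))\ge k\ge1$ for all $g\in G$. Then each element of $G$ has a representative with $a,d\in\Z_p^\times$. The fractional ideals $\mathfrak b,\mathfrak c$ generated by the entries $b,c$ of these representatives satisfy $\mathfrak b\mathfrak c\subseteq p^k\Z_p$. In particular, $G$ fixes pointwise a path of length $k$ in the apartment of $\pi$.
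\end{lemma}

\begin{proof}
The quotient $ad/\det g=1+\kappa(g)$ is a unit, and $(a+d)^2/\det g$ is integral by compactness. Hence $v_p(a)=v_p(d)$. The representatives with $a,d\in\Z_p^\times$ are those with unit determinant, and they form a compact group. We may assume $\mathfrak b\mathfrak c\ne0$. The conditions $b\in p\mathfrak b$ and $c\in p\mathfrak c$ then define two proper subgroups. For an element outside both, $bc$ generates $\mathfrak b\mathfrak c$.
\end{proof}

We use the following theorem of Parent \cite[\S1]{parent}. Let $\ell=3$ if $p\ne3$, and $\ell=5$ if $p=3$. The winding quotient $J_e$ of $J_0(p^k)$ has finitely many rational points, and if $p^k\ge129(3n)^6$, then the map $X_0(p^k)^{(n)}\to J_e$ based at $n\infty$ is a formal immersion at $n\infty$ in characteristic $\ell$.

\begin{proof}[Proof of Theorem~\ref{thm-finite}]
Suppose that $E(L)$ has a subgroup of order $p^s$, and choose $\ell$ as above. If $j(E)$ is integral at some prime over $\ell$, then \eqref{eq-det} gives $p^s\le(1+\ell^{r/2})^2$. So assume that it is integral at none. Then $E$ has no CM, and we may take $n=[k_E:\Q]$. Put $e=v_p(\ell^{2r}-1)$ and $k=s-3e$. It suffices to derive a contradiction from $p^k\ge129(3n)^6$.

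Let $\rho$ be the representation of $\Gamma_L$ on $V_p$, let $N$ be the closed subgroup generated by the squares in $\rho(\Gamma_L)$, and define $J$ as in \S\ref{sec-notation}. Since $g_\sigma\rho(\tau)g_\sigma^{-1}=\pm\rho(\sigma\tau\sigma^{-1})$, the group $G_p$ normalizes $N$ and $J$. For each embedding $\Qbar\to\Qbar_\ell$, a power of Frobenius gives an element $1+(\ell^{2r}-1)\pi$ of $N$, where $\pi$ is an idempotent whose image is the line $\Q_p(1)$ of the Tate curve.

Take $\pi$ for the fixed embedding. Then $p^e(\pi+\pi')\in J$ for every conjugate $\pi'$ under $G_p$. By \eqref{eq-det}, \eqref{eq-kappa} and Lemma~\ref{lem-kappa}, $G_p$ fixes a path of length $s-2e$ in the apartment of $\pi$. Orient it downward, and let $C$ be the corresponding cyclic group. Then $N$ acts on $C$ through the upper left matrix entry. For $x\in J$ we have
\[
p^ex_{11}=\det(x+p^e\pi)-\det x\equiv0\pmod{p^s},
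\]
so $N$ acts trivially on $C$. For every embedding, therefore, $C\cap\mu_{p^\infty}$ has order at most $p^e$, and the path goes downward after at most $e$ steps. Delete the first $e$ edges and reverse the orientation. We obtain a $G_p$-fixed path of length $k$ that is upward for every embedding.

Letting the other coordinates range over a cube gives a $k_E$-rational divisor on $X_0(p^k)$. Let $D$ be its trace to $\Q$. By \eqref{eq-cube}, $D$ consists of points near $\infty$ with parameters $q_i^d$, for $1\le i\le n$ and $d\mid M$. The decomposition group permutes the $n$ cubes and preserves valuations, so it permutes the $q_i$. They therefore define a $\Z_\ell$-point of the formal completion of $X_0(p^k)^{(n)}$ at $n\infty$. On this completion consider the map to $J_e$ given by
\[
\Phi_M(z_1,\dots,z_n)=\sum_{i}\sum_{d\mid M}\bigl((z_i^d)-(\infty)\bigr).
\]
The elementary symmetric functions of the $z_i$ give a basis of the cotangent space. If a differential on $J_e$ has expansion $\sum a_mz^m\,dz/z$, then the coordinates of its pullback under $\Phi_M$ are, up to sign,
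\[
\sum_{d\mid\gcd(m,M)}d\,a_{m/d}\qquad(1\le m\le n).
\]
This is a unipotent transformation of $(a_1,\dots,a_n)$. Since $\Phi_1$ is a formal immersion, so is $\Phi_M$.

The point $\Phi_M(q_1,\dots,q_n)$ is rational, hence torsion. It lies in the formal group over $\Z_\ell$ with $\ell\ge3$, so it is zero. Thus all $q_i$ vanish, which is absurd.
\end{proof}

\section{$\Q$-curves over the field $\Q(3^\infty)$}

From now on $E$ is a $\Q$-curve over $F$, and $T=E(F)_\tor$. This group is finite by Theorem~\ref{thm-finite}.

\subsection{Two special cases}
In the situation of either of the next two lemmas, $T$ is as described in Theorem~\ref{thm-main}. Here one uses that $T(p)$ is cyclic for $p\ne2,3,7$, by the Weil pairing.

\begin{lemma}\label{lem-cm}
If $E$ has CM, then the exponent $m$ of $T$ divides $56$, $72$, or $2p$ with $p\in\{5,13,19,37\}$.
\end{lemma}

\begin{proof}
Let $O=\End(E)$. If $\sigma\in\Gamma_F$ restricts to the Artin symbol of $s\in\widehat O^\times$, then $\sigma$ acts on $E_\tor$ as $\zeta s^{-1}$ for some $\zeta\in O^\times$ \cite[Theorem 5.4]{shimura}. So $s$ acts on $T$ as $\zeta$. This applies to $s=u^6$ and to $s=(u/\bar u)^3$ for every $u\in\widehat O^\times$, because $\Gamma_F$ contains all sixth powers and all cubes of commutators.

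Suppose that $m\nmid504$. There are a prime $p\mid m$ and $u\in\widehat\Z^\times$ such that $u^6$ is congruent to $1$ modulo $m/p$ but not modulo $m$. The corresponding $\zeta\ne1$ fixes a point of order $m/p$. Hence $m/p\le3$, with equality only if $\zeta$ has order $3$. In particular $p\nmid42$, and we may take $u$ to be a primitive root modulo $p$. Then $p-1$ divides $24$ or $36$, so $p\in\{5,13,19,37\}$. If $m=3p$, then $p=19$ and $O=\Z[\zeta_3]$. As $19$ splits in $O$, we can choose $s=(u/\bar u)^3$ to be $-1$ at $19$ and $1$ elsewhere. No unit of $O$ acts in this way on a point of order $57$.

Finally, suppose that $21\mid m$. The residue field of $F$ at $2$ is $\F_{64}$, so by \eqref{eq-det} and Hasse's bound some elliptic curve over $\F_{64}$ has $63$ points. Its trace is $2$. But a curve over $\F_{64}$ with even trace is supersingular, and then its trace is divisible by $8$.
\end{proof}

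\begin{lemma}\label{lem-twist}
If $E$ has no CM and some isogeny ${}^\sigma E\to E$ is not defined over $F$, then $\#T$ divides $20$ or $52$.
\end{lemma}

\begin{proof}
The representations of $\Gamma_F$ attached to $E$ and ${}^\sigma E$ differ by a nontrivial quadratic character $\epsilon$, and both curves have $\#T$ torsion points over $F$. Adding the two trace congruences \eqref{eq-det}, we get $\#T\mid2(1+\chi(\tau))$ whenever $\epsilon(\tau)=-1$. Since $\chi(\tau)\equiv1\bmod8$, it follows that $8\nmid\#T$. It also follows that the group of sixth powers of units modulo the odd part of $\#T$ is $\{\pm1\}$. So that odd part is $1$, $5$ or $13$.
\end{proof}

\subsection{Descent to $\Q(2^\infty)$}
\emph{Until the end of \S\ref{sec-two} we assume that $E$ has no CM and that all isogenies ${}^\sigma E\to E$ are defined over $F$.}

The pairs $(\sigma,\mu)$ with $0\ne\mu\in\operatorname{Hom}({}^\sigma E,E)\otimes\Q$ form a central extension $\widetilde\Gamma$ of $\Gamma$ by $\Q^\times$, which acts on every $V_p$; compare \cite{ribet}. By our assumption, the pairs $(\tau,1)$ with $\tau\in\Gamma_F$ form a normal subgroup.

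Let $E_0$ be a curve with all its coordinates in the $Z_p$. The group $\Gamma$ acts on $\prod Z_p$ through an elementary abelian $2$-group, so $j(E_0)\in F_2$. Hence the pairs with $\sigma\in\Gamma_{F_2}$ and $\deg\mu=1$ form an extension of $\Gamma_{F_2}$ by $\{\pm1\}$. Its quotient by $\Gamma_F$ has a unique Sylow pro-$3$ subgroup, which has index $2$. The inverse image of that subgroup is a lift of $\Gamma_{F_2}$ to a normal subgroup of $\widetilde\Gamma$. Write $\rho$ for the resulting action of $\Gamma_{F_2}$ on $V_p$. After a quadratic twist, $\rho$ is the representation attached to a model of $E_0$ over $F_2$. Commutators in $\widetilde\Gamma$ have degree $1$, so
\begin{equation}\label{eq-beta}
[g_\sigma,g_\tau]=\beta(\sigma,\tau)\,\rho([\sigma,\tau])\qquad(\sigma,\tau\in\Gamma)
\end{equation}
for a sign $\beta(\sigma,\tau)$ that \emph{does not depend on $p$}.

Put $P_p=\rho(\Gamma_{F_2})$ and $N_p=\rho(\Gamma_F)$, and let $J_p$ be the $\Z_p$-span of $\{g-1:g\in N_p\}$. All three are stable under conjugation by $G_p$, and $N_p$ is generated by the cubes and commutators in $P_p$. By Serre's open image theorem \cite{serre}, $N_p$ is open, so it fixes only finitely many vertices.

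\begin{lemma}\label{lem-good}
If $j(E)$ is integral at $\ell$, let $t_\ell\in\Z$ be the trace of $\rho(\phi_\ell^2)$ on $V_p$, for $p\neq\ell$.
\begin{enumerate}
\item Suppose that $j(E)$ is integral at $2$. Then the odd part of $T$ embeds in $(\Z/7\Z)^2$ or $(\Z/9\Z)^2$, or its order divides $19$, $37$ or $65$, or else $t_2=-1$ and its order divides $27$.
\item Suppose that $j(E)$ is integral at $3$. Then $T$ has no point of order $17$, $35$, $65$, $91$ or $169$. If $32\mid\#T$, then $t_3=-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $|t_\ell|\le2\ell$, and the prime-to-$\ell$ part of $\#T$ divides
\[
\det(1-\rho(\phi_\ell^6))=\ell^6+1-t_\ell^3+3\ell^2t_\ell.
\]
In increasing order of $t_\ell$, the values are
\[
\begin{array}{ll}
\ell=2:&81,\ 56,\ 49,\ 54,\ 65,\ 76,\ 81,\ 74,\ 49;\\
\ell=3:&784,\ 720,\ 686,\ 676,\ 684,\ 704,\ 730,\ 756,\ 776,\ 784,\ 774,\ 740,\ 676.
\end{array}
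\]
When the value is $(\ell^3\mp1)^2$, the semisimple element $\rho(\phi_\ell^6)$ is the scalar $\pm\ell^3$. In that case $\ell^3\mp1$ kills the prime-to-$\ell$ part of $T$. Both assertions follow.
\end{proof}

Suppose instead that $j(E)$ is not integral at $\ell$. The curves in a Galois-stable cube have Tate parameters of distinct valuations, so their $j$-invariants lie in $\Q_\ell$. In particular, $E_0$ is a twist of a Tate curve over $\Q_\ell$. For $p\ne\ell$ it follows that the image of $\phi_\ell$ in $G_p$ is represented by
\begin{equation}\label{eq-frob}
\varphi=1+(\ell-1)\pi=\diag(1,\ell),\qquad\text{and that}\qquad\rho(\phi_\ell^2)=\pm\varphi^2,
\end{equation}
where $\pi$ is an idempotent with image $\Q_p(1)$. We write $\A_p$ for the apartment of $\pi$. Each oriented path in $\A_p$ is either upward or downward.

\subsection{Points near the cusps}\label{sec-cusps}
For a newform $f=\sum a_mq^m$ of weight $2$, let $A_f$ be the associated abelian variety. We use the following known facts.

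\begin{enumerate}
\item[(F1)] $J_1(n)(\Q)$ is finite for $n\le36$ and for $n=39,49,64,81$ \cite[Theorem 3.1]{cubic}.
\item[(F2)] For a prime $p$, the group of rational points of the Eisenstein quotient of $J_0(p)$ is generated by the class of $(0)-(\infty)$. Its order is the numerator of $(p-1)/12$ \cite{mazur1}.
\item[(F3)] For $n=65,91,169$ there is a newform on $\Gamma_0(n)$ with $L(f,1)\ne0$ \cite{lmfdb}, and hence with $A_f(\Q)$ finite \cite{KL}.
\item[(F4)] The newform on $\Gamma_0(27)$ has $a_2=0$, and one on $\Gamma_0(39)$ has $a_2=-1+\sqrt2$. The newform on $\Gamma_0(21)$ has Atkin--Lehner sign $+1$ at $7$. The curve $y^2+y=x^3+x^2-114x+473$ has conductor $147$, rank $0$, $a_2=2$, and Atkin--Lehner sign $+1$ at $7$ \cite{lmfdb}.
\end{enumerate}

In this subsection $\ell\in\{2,3\}$ and $j(E)$ is not integral at $\ell$. Let $X/\Q$ be a modular curve of level prime to $\ell$. Let $\sum x_i$ be a rational divisor on $X$, with each $x_i$ in the $\ell$-adic residue disc of a cusp $c_i$. If $\omega$ is a differential over $\Qbar_\ell$ that comes from a quotient of the Jacobian with finitely many rational points, then
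\begin{equation}\label{eq-int}
\sum_i\int_{c_i}^{x_i}\omega=0.
\end{equation}
Indeed, the image of $\sum(x_i-c_i)$ in that quotient is torsion by the Manin--Drinfeld theorem, so its $\ell$-adic logarithm vanishes.

\begin{lemma}\label{lem-x0}
Let $n$ be prime to $\ell$, and suppose that for each $p\mid n$ we are given a $G_p$-stable path of length $v_p(n)$ in $\A_p$. Call a newform $f$ on $\Gamma_0(n)$ \emph{admissible} if $A_f(\Q)$ is finite and $f$ has Atkin--Lehner sign $+1$ at every $p$ whose path is reversed by an element of $G_p$. Let $q$ be the Tate parameter of the curve whose coordinates are the lowest vertices of these paths and of the $Z_p$ for $p\nmid n$.

If an admissible form exists, then $\ell=2$ and $v_2(q)=1$. Moreover there is a sign $c$ such that $a_2(f)=c$ for every admissible $f$.
\end{lemma}

\begin{proof}
The product of the given paths and the remaining $Z_p$ is Galois-stable and has a unique lowest vertex, so $q\in\Q_\ell$. Orienting the paths upward gives a set $D$ of points of $X_0(n)$ with parameters $q^d$, for $d\mid M$. The sum of the translates of $D$ under the group generated by the Atkin--Lehner involutions at the reversed primes is rational. So for admissible $f$, equation \eqref{eq-int} gives
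\begin{equation}\label{eq-sum}
\sum_{d\mid M}\ \sum_{m\ge1}\frac{a_m}{m}\,q^{dm}=0.
\end{equation}
If $\ell=3$ or $v_\ell(q)\ge2$, the term $q$ has smaller valuation than all the others, which is impossible. Hence $\ell=2$ and $q=2u$ with $u\in\Z_2^\times$. Dividing by $q$, we get
\[
1+a_2u+2a_4u^3+2\delta u\equiv0\pmod4,
\]
where $\delta$ is $1$ if $M$ is even and $0$ otherwise. Thus $a_2\equiv1\bmod2$, and so $a_4=a_2^2-2\equiv1\bmod2$. Therefore $a_2\equiv c\bmod 4$ for a sign $c$ that depends only on $u$ and $\delta$.

The same holds for every conjugate of $f$, so $(a_2-c)/4$ is an algebraic integer. Its complex conjugates have absolute value at most $(2\sqrt2+1)/4<1$. Hence $a_2=c$.
\end{proof}

\begin{lemma}\label{lem-cover}
Let $p\ne\ell$. Let $E'$ be a curve whose $p$-coordinate is fixed by $G_p$ and whose other coordinates are those of $E_0$, and put $K=\Q(j(E'))$. Let $X/\Q$ be a modular curve of $p$-power level and positive genus whose Jacobian has finitely many rational points, and suppose that $x\in X(K)$ lies over $j(E')$. Then $\ell=2$, and no automorphism of $X$ of order $3$ defined over $\Q(\zeta_3)$ fixes all the cusps to which the conjugates of $x$ reduce.
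\end{lemma}

\begin{proof}
We have $K\subseteq F_2\cap\Q_\ell$. So each conjugate $x_i$ of $x$ is a $\Q_\ell$-point in the disc of a $\Q_\ell$-rational cusp $c_i$. By \eqref{eq-cube}, a local parameter at $c_i$ has valuation $\nu_i=d_iv_\ell(q)/w_i$ at $x_i$, where $w_i$ is the width of $c_i$. The $d_i$ are distinct and prime to $p$, and the $w_i$ are powers of $p$. Hence the $\nu_i$ are distinct positive integers. Let $\nu_1$ be the least.

Choose an integral differential $\omega$ whose reduction does not vanish at that of $c_1$. The $i$th integral in \eqref{eq-int} has valuation at least $\nu_i$. If $\ell=3$, the first has valuation exactly $\nu_1$, a contradiction.

If $\ell=2$ and there is an automorphism as in the statement, we may choose both $\omega$ and the parameter $z$ at $c_1$ to be eigenvectors for it, over $\Z_2[\zeta_3]$. Then $\omega=\sum_{m\ge0}b_mz^{3m}dz$ with $b_0$ a unit. Again the first integral has valuation exactly $\nu_1$, a contradiction.
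\end{proof}

\section{The odd part of $E(\Q(3^\infty))_\tor$}\label{sec-odd}

We first turn torsion points into Galois-stable paths. If $3\mid\#T$, then $N_3$ is unipotent modulo $3$, so $N_3$ and $P_3$ are pro-$3$ groups. Likewise $N_7$ is a pro-$7$ group if $7\mid\#T$.

\begin{lemma}\label{lem-paths}
Suppose that $j(E)$ is not integral at $\ell\in\{2,3\}$, and let $p\ne\ell$ be an odd prime dividing $\#T$. Let $Y_p$ be the part of $\A_p$ fixed by $N_p$ if $p\ge5$, and by $P_3$ if $p=3$.
\begin{enumerate}
\item $Y_p$ is a $G_p$-stable path of positive length. For $p\ge5$ its length is at least $v_p(\#T)$.
\item If $p\ne3,7$, then $G_p$ fixes $Y_p$ pointwise. If $p=3$ or $7$, the image of $P_3$ or $N_7$, respectively, is the unique Sylow pro-$p$ subgroup of $G_p$, and it has a complement $H$ that stabilizes $\A_p$.
\item If $\ell=2$, $p\in\{5,7\}$ and $T$ has a point of order $p^2$, then $G_p$ fixes a downward path of length $2$ in $\A_p$ on whose cyclic group $N_p$ acts trivially.
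\item If $\sigma\in\Gamma$ reverses $Y_p$, then $\beta(\sigma,\phi_\ell)\equiv\ell^3\bmod p$. Otherwise $\beta(\sigma,\phi_\ell)=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $p\ne3,7$. Since $\mu_p\not\subseteq F$, some element of $N_p$ has distinct eigenvalues in $\F_p$. So the subtree fixed by $N_p$ is a path, and it contains the path defined by the cyclic group $T(p)$. Orient each edge so that $N_p$ acts trivially on the corresponding group of order $p$. These orientations are consistent and are preserved by $G_p$, which therefore fixes the path pointwise. The fixed set of $\varphi$ is $\A_p$, so the path is $Y_p$. If $p=5$ and $\ell=2$, then $\rho(\phi_2^6)$ acts on upward subgroups by $\pm64\not\equiv1\bmod25$. So a point of order $25$ defines a downward path.

Let $p=7$. The quotient of $G_7$ by the image of $N_7$ is a quotient of $\Gal(F/\Q)$. The closure of $\langle\varphi\rangle$ contains $\theta=\diag(1,\zeta_3)$, and by the Schur--Zassenhaus theorem there is a complement $H$ containing $\theta$. The Sylow $3$-subgroup of $H$ is normal and of exponent $3$. It is cyclic, being a subgroup of $\PGL_2(\Q_7)$ of odd order. So it is $\langle\theta\rangle$, and $H$ stabilizes its fixed set $\A_7$. Hence $Y_7$ is $G_7$-stable.

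Conjugation by $\theta$ shows that $J_7$ is the direct sum of its diagonal part and its two off-diagonal parts. By \eqref{eq-det}, the product of the two off-diagonal ideals is divisible by $\#T(7)$, which gives the length in (1). We also have $7\pi\in J_7$, from $\rho(\phi_\ell^6)=\varphi^6$. Suppose that $T$ has a point of order $49$. Then $7\notin J_7$, so $\pi$ and $1-\pi$ are not conjugate under $H$, and $H$ fixes $\A_7$ pointwise. If $\diag(a,d)\in J_7$, then $7$ divides $a$ and $d$. So the scalar $a$ lies in $J_7$, and $49\mid a$. This proves (3).

Let $p=3$, so that $\ell=2$. There is now an elementary abelian complement $H$ containing $\theta=\diag(1,-1)$, and again $H$ stabilizes the fixed set $\A_3$ of $\theta$. The compact group $P_3\langle\theta\rangle$ inverts no edge, so it fixes a vertex, which lies in $\A_3$. The group $P_3$ fixes either one or all four of its neighbors. If it fixes only one, then $\theta$ fixes that one too. In both cases $Y_3$ contains an edge.

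For (4), note that $[g_\sigma,\varphi]$ fixes $Y_p$ pointwise. Its eigenvalues modulo $p$ are $\ell,\ell^{-1}$ if $\sigma$ reverses $Y_p$, and $1,1$ otherwise. By \eqref{eq-beta}, the element $\beta(\sigma,\phi_\ell)[g_\sigma,\varphi]^3$ lies in $N_p$, so it has the eigenvalue $1$ modulo $p$.
\end{proof}

\subsection{Points of order prime to 6}

\begin{proposition}\label{prop-at3}
The group $T$ has no point of order $n\in\{17,35,65,91,169\}$.
\end{proposition}

\begin{proof}
Otherwise $j(E)$ is not integral at $3$, by Lemma~\ref{lem-good}. Apply Lemma~\ref{lem-paths} with $\ell=3$. A prime factor $p\neq7$ of $n$ shows that $\beta(\sigma,\phi_3)=1$ for all $\sigma$. Since $3^3\equiv-1\bmod7$, the path $Y_7$ is not reversed when $7\mid n$. Thus every $Y_p$ with $p\mid n$ is fixed pointwise and has length at least $v_p(n)$. An admissible form of level $n$ exists by (F1) and (F3), contrary to Lemma~\ref{lem-x0}.
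\end{proof}

\begin{proposition}\label{prop-at2}
Suppose that $j(E)$ is not integral at $2$. Then every prime factor of $\#T$ lies in $\{2,3,5,7,13\}$, and $T$ has no point of order $25$ or $49$.
\end{proposition}

\begin{proof}
Let $p\ge11$ divide $\#T$. By Lemmas~\ref{lem-paths} and~\ref{lem-x0} and (F2), the Hecke operator at $2$ acts on the Eisenstein quotient of $J_0(p)$ as $c=\pm1$. It acts on $(0)-(\infty)$ as $3$. So the numerator of $(p-1)/12$ divides $4$, and $p$ is $13$ or $17$. We have already excluded $17$.

Now suppose that $T$ has a point of order $p^2$ with $p\in\{5,7\}$. Take the model of $X_1(p^2)$ that classifies embeddings of $\mu_{p^2}$, and let $X\to X_0(p^2)$ be its cyclic subcover of degree $p$. Form the set $D$ in the proof of Lemma~\ref{lem-x0} from the path in Lemma~\ref{lem-paths}(3). By the Weil pairing, the points of $D$ lift to $X(F)$. Since $\Gal(F/\Q)$ has exponent $6$, each lift has the same field of definition as its image. So $D$ lifts to a Galois-stable set. Its points lie in the discs of translates of $\infty$ by diamond operators.

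The genus of $X$ is $4$ or $19$, and that of $X_0(p^2)$ is $0$ or $1$. So there is a newform $f$ of level $p^2$ whose character $\varepsilon$ has order $p$. By (F1), equation \eqref{eq-sum} holds for $f$ after the summand for each $d$ is multiplied by a suitable $p$th root of unity. As before, this forces $v_2(q)=1$ and $a_2\equiv1\bmod2$. The complex conjugate form gives $\bar a_2\equiv1\bmod2$. Since $a_2=\varepsilon(2)\bar a_2$, we get $\varepsilon(2)=1$. This is false, because $2^{p-1}\not\equiv1\bmod p^2$.
\end{proof}

\subsection{When 3 and another odd prime divide $\#T$}
In the rest of this section $P=P_3$ and $J=J_3$. For $g=1+z\in P$, both $\tau=\tr z$ and $\delta=\det z$ are divisible by $3$, and the Cayley--Hamilton theorem gives
\begin{equation}\label{eq-cubing}
g^3-1=(3+3\tau+\tau^2-\delta)z-(3+\tau)\delta.
\end{equation}
We will also use that an endomorphism of $V_3$ with an Eisenstein characteristic polynomial stabilizes exactly two lattice classes, the ends of one edge.

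\begin{proposition}\label{prop-mixed}
The group $T$ has no point of order $39$, $45$ or $63$, and no subgroup $\Z/7\Z\oplus\Z/21\Z$.
\end{proposition}

\begin{proof}
Suppose otherwise, so that $3p\mid\#T$ with $p\in\{5,7,13\}$. By Lemma~\ref{lem-good}, $j(E)$ is not integral at $2$. Since $2^3\equiv1\bmod7$, Lemma~\ref{lem-paths} at $p$ gives $\beta(\sigma,\phi_2)=1$ for all $\sigma$. Since $2^3\equiv-1\bmod3$, it follows that $G_3$ fixes $Y_3$ pointwise. We apply Lemma~\ref{lem-x0}, always with the top edge of $Y_3$.

If $p=13$, the form of level $39$ in (F4) gives a contradiction. If $p=7$ and $Y_7$ has even length, its two middle edges and the form of level $147$ do the same. In the remaining cases take an edge of $Y_5$ or the middle edge of $Y_7$. The newform of level $15$ or $21$ is admissible, so $v_2(q)=1$.

The inertia group at $2$ therefore moves every lower neighbor of the lowest curve, in $\mathcal T_3$ and in $\mathcal T_p$. Its images in $G_3$ and $G_p$ are unipotent, so they fix $Y_3$ and $Y_p$ pointwise by Lemma~\ref{lem-paths}(2). Hence $Y_3$ is a single edge, and so is $Y_7$ if $p=7$. This excludes $\Z/7\Z\oplus\Z/21\Z$. It remains to exclude a point of order $9$.

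In a basis adapted to $Y_3$, write the elements of $P$ as $\mat ab{3c}d$. Modulo $3$, the entries $b$ and $c$ are homomorphisms, which record the action on the neighbors of the two ends of $Y_3$. Neither is zero, since $Y_3$ is a single edge. Inertia moves the neighbors of the lower end but not those of the upper end. So $(b,c)\colon P\to\F_3^2$ is surjective.

Let $\Lambda$ be a lattice at the middle vertex of the path defined by a point of order $9$. As $\mu_9\subseteq F$, we have $J\subseteq\lat9339$ in a suitable basis of $\Lambda$. Choose $g=1+z\in P$ with $(b,c)=(1,1)$. Then $\det z\equiv-3\bmod9$, and \eqref{eq-cubing} shows that $z\Lambda\subseteq\Lambda$. So $\Lambda$ is an end of $Y_3$, and $P$ acts on $\Lambda/3\Lambda$ through a nontrivial unipotent group.

The image $W$ of $\frac13J$ in $\End(\Lambda/3\Lambda)$ is $P$-stable and consists of antidiagonal matrices. It contains an invertible matrix, because $v_3(\det([g,g']-1))=2$ when $g$ and $g'$ have independent images in $\F_3^2$. A nontrivial unipotent element acts on $\mathfrak{sl}_2(\F_3)$ as a single Jordan block, so $W$ must be a Borel subalgebra. It is then the whole antidiagonal plane. But that plane contains two nilpotent lines, and a Borel subalgebra contains only one.
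\end{proof}

\subsection{The 3-primary component}

\begin{proposition}\label{prop-27}
The group $T$ has no point of order $27$.
\end{proposition}

\begin{proof}
Such a point defines a path of length $3$. In a suitable basis at its second vertex we have
\[
J\subseteq\mathfrak a=\lat{27}399,
\]
and $\fI=\lat1131$ is the order that stabilizes the middle edge. We distinguish two cases.

\smallskip
\emph{Case 1: some $h\in P$ has $v_3(\det(h-1))=1$.}
Then $O=\Z_3[h]$ is the ring of integers of a ramified quadratic extension, with uniformizer $\varpi=h-1$. The order of the unique edge fixed by $h$ is $\fI_h=O\oplus Ow$, where $w^2=1$ and $w\alpha=\bar\alpha w$ for $\alpha\in O$. Let $\fP=\varpi\fI_h$ be its radical. The pro-$3$ group $P$ fixes some edge, so $P\subseteq1+\fP$. If $J$ contains a generator $x$ of $\fP^3$, then $\fI_h=\fI$, because $x/3$ lies in both orders and stabilizes only one edge.

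For $g=\alpha+\gamma w\in P$, let $\lambda(g)\ge1$ be the $\varpi$-adic valuation of $\gamma$. We have
\[
[h,g]-1=(h/\bar h-1)\gamma wg^{-1}.
\]
So $[h,g]-1$ generates $\fP^{\lambda(g)+1}$, and $\lambda([h,g])=\lambda(g)+1$. If $\lambda(g)\le2$ for some $g$, then iterating shows that $J$ contains generators of both $\fP^3$ and $\fP^4$. The first gives $\fP^4=9\fI$, but $\mathfrak a$ contains no generator of $9\fI$. Hence
\begin{equation}\label{eq-torus}
P\subseteq O+\fP^3.
\end{equation}

The square of the traceless part of an element of $O+\fP^3$ never has valuation $2$. So $P$ contains no element with eigenvalues $\pm(1,4)$. By \eqref{eq-frob}, $j(E)$ is integral at $2$, and Lemma~\ref{lem-good} gives $t_2=-1$. We may thus take $h=\rho(\phi_2^2)$, for which $\det(h-1)=6$ and $\det(h^3-1)=54$. In particular $h^3-1$ generates $\fP^3$, and $\fI_h=\fI$.

By \eqref{eq-torus}, the image of $P$ modulo $\fP^3$ lies in the group $(1+\varpi O)/(1+\varpi^3O)$ of order $9$. It does not contain $4$, for $g\equiv4\bmod\fP^3$ would give $g^3\equiv64\bmod\fP^5$ and hence $63\in\mathfrak a$. So $P\cap(1+\fP^3)$ has index $3$ in $P$, and it must be the kernel of the determinant modulo $9$. Thus
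\[
\rho(\Gamma_{F_2(\zeta_9)})\subseteq1+\lat9399.
\]
Our path, together with the other coordinates of $E_0$, therefore gives a point $x\in X(F_2(\zeta_9))$ on the modular curve $X$ of $\Gamma_0(27)\cap\Gamma_1(9)$. This curve has genus $1$, and $X\to X_0(27)$ is a $3$-isogeny whose kernel consists of three rational cusps. Let $x_0$ be the image of $x$.

The curve $X_0(27)$ is the Fermat cubic $\xi^3+\eta^3=1$. Here $\xi^3$ is a coordinate on the copy of $X_0(3)$ given by the middle edge, and one end of that edge has $j$-invariant $27\eta^3(9\xi^3-1)^3/\xi^3$. Since $P$ fixes the middle edge, $\xi^3$ and $\eta^3$ take values in $F_2$ at $x_0$. Since $t_2$ is odd, the reduction at $2$ is ordinary, so $j$, $\xi$ and $\eta$ are units there. Thus $\xi^3$ and $\eta^3$ reduce to the two elements of $\F_4\setminus\F_2$. It follows that $\phi_2^2$ sends $x_0=(\xi,\eta)$ to $(\zeta\xi,\zeta^2\eta)$, for a primitive cube root of unity $\zeta$. This automorphism of the cubic has no fixed point, so
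\[
\phi_2^2(x_0)=x_0+R
\]
for a point $R\in X_0(27)(\Q(\zeta_3))$ of order $3$. Now take the trace of $x$ down to $\Q(\zeta_9)$ from a finite subextension of $F_2(\zeta_9)$. The degree is a power of $2$, and all fields involved are abelian over $\Q$. We obtain a point of $X(\Q(\zeta_9))$ whose image in $X_0(27)$ is not fixed by $\phi_2^2$.

On the other hand, the twists of the newform of level $27$ by characters modulo $9$ have level dividing $81$. So $X(\Q(\zeta_9))$ is finite by (F1), and it injects into $X(\F_{19})$, which has order $27$. Its image in $X_0(27)$ thus has order dividing $9$. The curve $X$ is isomorphic to a modular curve of level $9$, so its cusps are defined over $\Q(\zeta_9)$. The image therefore contains the six cusps of $X_0(27)$, and is generated by them. These cusps are defined over $\Q(\zeta_3)$ and so are fixed by $\phi_2^2$, a contradiction.

\smallskip
\emph{Case 2: $9\mid\det(g-1)$ for all $g\in P$.}
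By \eqref{eq-cubing}, each $z=g-1$ lies in $\frac13\mathfrak a=\lat9133$. Modulo $3$, the entries $z_{12}$ and $z_{21}/3$ are homomorphisms on $P$ with product zero, so one of them vanishes. After rescaling a basis vector if necessary, every $g\in P$ has the form
\begin{equation}\label{eq-shape}
g\equiv1+3\mat0bcd\pmod9,
\end{equation}
and the upper left entries of $J$ are still divisible by $27$. The upper left entry of $[g,g']-1$ is $9(bc'-b'c)$ modulo $27$. Hence the homomorphisms $b,c\colon P\to\F_3$ are linearly dependent.

If $j(E)$ were integral at $2$, Lemma~\ref{lem-good} would give $\det(\rho(\phi_2^2)-1)=6$. So it is not, and $1+3\pi\in P$ by \eqref{eq-frob}. This element has $bc=0$. If one of its $b,c$ is nonzero, then the other vanishes on all of $P$, and a unipotent triangular change of basis makes $\pi$ diagonal modulo $3$ while preserving \eqref{eq-shape} and the dependence. Both properties depend only on the basis modulo $3$, so we may assume that $\pi=\diag(0,1)$. By \eqref{eq-shape}, $1+3(1-\pi)\notin P$. So the complement $H$ of Lemma~\ref{lem-paths} does not reverse $\A_3$, and $G_3$ fixes $Y_3$ pointwise.

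The path $Y_3$ contains the vertex of our basis and its two neighbors in $\A_3$. If $b$ or $c$ vanishes on $P$, then $Y_3$ has length at least $3$. This contradicts Lemma~\ref{lem-x0} for $n=27$, where $a_2=0$. So $b=\pm c$.

Let $E'$ and $E''$ be the curves at the upper and lower neighbors, with the other coordinates of $E_0$. Write $j',j''$ for their $j$-invariants, and put $K=\Q(j')\subseteq F_2$. The isogeny $E'\to E''$ gives a point of $X_0(9)(K)$. By \eqref{eq-shape} it lifts to $X_1(9)(F_2)$, and so to $X_1(9)(K)$, the cover being cyclic of degree $3$. The characters $b$ and $c$ cut out the $3$-division fields of $E'$ and $E''$ over $F_2$, which are $F_2(\sqrt[3]{j'})$ and $F_2(\sqrt[3]{j''})$. So for some $i=\pm1$, the number $j'(j'')^i$ is a cube in $F_2$, and hence in $K$.

We thus have a $K$-point on the cover $X'$ of $X_1(9)$ obtained by adjoining a cube root of the function $j'(j'')^i$. The $j$-invariant of a curve with two independent rational $3$-isogenies is a cube. Mapping a path of length $4$ to its two middle edges therefore exhibits $X'$ as a quotient of $X_1(81)$ over $\Q$. By (F1), its Jacobian has finitely many rational points.

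At the six cusps of $X_1(9)$ over $0,\infty\in X_0(9)$, the poles of $j'$ and $j''$ have orders $1$ and $9$, in some order. So $X'\to X_1(9)$ is totally ramified there, and $X'$ has positive genus. Our path lies in $\A_3$ and is fixed by $G_3$, so all conjugates of the point reduce to these cusps. A generator of the covering group fixes them, contrary to Lemma~\ref{lem-cover}.
\end{proof}

\begin{corollary}\label{cor-odd}
The odd part of $T$ is one of the $16$ groups in Theorem~\ref{thm-main}.
\end{corollary}

\begin{proof}
If $j(E)$ is integral at $2$, combine Lemma~\ref{lem-good}(1) with Propositions~\ref{prop-at3} and~\ref{prop-27}. If not, the four propositions of this section show that the odd part has exponent $1,3,5,7,9,13,15$ or $21$ and does not contain $\Z/7\Z\oplus\Z/21\Z$. Its $5$-primary and $13$-primary parts are cyclic by the Weil pairing.
\end{proof}

\section{The 2-primary component of $E(\Q(3^\infty))_\tor$}\label{sec-two}

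The $13$ groups in the first list of Theorem~\ref{thm-main} are the $2$-groups of rank at most $2$, exponent at most $16$ and order at most $64$. Write $\#T(2)=2^s$. In this section we suppose that
\begin{equation}\label{eq-bad}
T\text{ has a point of order }32,\quad\text{or}\quad s\ge7,
\end{equation}
and we derive a contradiction. We drop the subscript $2$ from $G_2$, $P_2$, $N_2$ and $J_2$. In either case $s\ge5$. Since $\det N=1+8\Z_2$, it follows from \eqref{eq-det} that $\tr J=8\Z_2$.

\begin{lemma}\label{lem-pro2}
Under \eqref{eq-bad}, $G$ is a pro-$2$ group.
\end{lemma}

\begin{proof}
Otherwise $G$ has an element of order $3$, represented by an $h$ with $h^2+h+1=0$. It fixes a single vertex, which must be $Z_2$. Put $O=\Z_2[h]$ and write $R=\End(T_2E_0)=O\oplus Ow$, where $w^2=1$ and $w\alpha=\bar\alpha w$. Conjugation by $h$ splits $J$ as $J'\oplus J''$, where $J'\subseteq\Q_2O$ and $J''$ is an $O$-submodule of $\Q_2Ow$. On each summand the determinant is, up to sign, the norm of an unramified extension. So \eqref{eq-det} gives $J\subseteq8R$, and $J\subseteq16R$ if $s\ge7$. The latter contradicts $\tr J=8\Z_2$, so $T$ has a point of order $32$.

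Since $\tr J'=8\Z_2$, we have $8O\subseteq\Z_2+J$. All vertices fixed by $N$ are therefore within distance $3$ of $Z_2$. The path of length $5$ defined by our point must then pass through $Z_2$. So in some basis of $T_2E_0$, the upper left entry $\psi(x)$ is divisible by $32$ for all $x\in J$.

We have $\psi(x)=\tr(xe)$ for an idempotent $e\in R$ of rank one. As $O/2O$ is a field, $e\notin O+2R$, and so $\psi(Ow)=\Z_2$. Hence $J''\subseteq32R$. As $\psi(1)=1$, the image of $J'$ in $8O/32O$ has order at most $4$. Thus $N$ acts on $E_0[32]$ through a group of order dividing $4$, and $P$ through one of order dividing $12$.

If $g\in N$ has $\det g\not\equiv1\bmod16$, then $(g-1)/8$ is congruent modulo $2$ to an element of $O$ of odd trace. So $g$ has no eigenvalue in $\Q_2$. Such elements $g$ occur among the sixth powers in the inertia group at $2$. Hence $E_0$ is neither potentially ordinary nor potentially multiplicative at $2$; it is potentially supersingular.

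The inertia group of $F_2$ at $2$ acts on $T_3E_0$ through a subgroup of $\operatorname{SL}_2(\F_3)$. Tame inertia is procyclic, so its joint action on $T_3E_0$ and $E_0[32]$ has order at most $3\cdot8\cdot4=96$. The ramification index of $F_2$ at $2$ is $4$. So $E_0$ has good reduction and rational $32$-torsion over an extension of $\Q_2$ with ramification index at most $384$. But the $768$ points of order $32$ lie in the formal group, and the valuations of their parameters are positive and sum to $v_2(2)=1$. This is impossible.
\end{proof}

\begin{proposition}\label{prop-two}
The group $T(2)$ has exponent at most $16$ and order at most $64$.
\end{proposition}

\begin{proof}
Assume \eqref{eq-bad}. By Lemma~\ref{lem-pro2}, $P$ is a pro-$2$ group, so $P=N$ and all its traces are even. By Lemma~\ref{lem-good}(2), $j(E)$ is not integral at $3$. Take $\varphi=1+2\pi$ as in \eqref{eq-frob}. Since $\det(-\varphi^2-1)=20$, we must have $\varphi^2\in N$, and so $8\pi\in J$.

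Let $g\in G$, and put $\pi'=g\pi g^{-1}$, $\varphi'=1+2\pi'$ and $\kappa=\kappa(g)$. By \eqref{eq-beta}, the element $\varphi'\varphi=[g,\varphi]\varphi^2$ lies in $\pm N$. It has determinant $9$ and trace $10+4\kappa$.

Suppose that $-\varphi'\varphi\in N$. Then \eqref{eq-det} gives $\kappa\equiv3\bmod8$. From $\det(8\pi+8\pi')=-64\kappa$ we get $s\le6$. Also, by \eqref{eq-kappa}, $J$ contains
\[
(1+\varphi'\varphi)+(1+\varphi\varphi')=4(1+\kappa)+8(\pi+\pi').
\]
So $16\in J$, and there is no point of order $32$. This contradicts \eqref{eq-bad}.

Hence $\varphi'\varphi\in N$, and \eqref{eq-det} gives $2^{s-2}\mid\kappa(g)$ for all $g\in G$. Use the representatives and the notation of Lemma~\ref{lem-kappa}, and write $\mathfrak b\mathfrak c=2^k\Z_2$. Then $G$ fixes a path of length $k\ge s-2$ in $\A_2$. Lemma~\ref{lem-x0}, with $n=32$ and $\ell=3$, shows that $k\le4$. So $k\in\{3,4\}$ and $s\le 6$, and $T$ has a point of order $32$.

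The entries $b$ and $c$ define nonzero homomorphisms from $G$ to $\mathfrak b/2\mathfrak b\simeq\F_2$ and $\mathfrak c/2\mathfrak c\simeq\F_2$. We claim that they are equal. Put $\mathfrak m=\lat{2^k}{2\mathfrak b}{2\mathfrak c}{2^k}$. For $g,g'\in G$, the matrix $[g,g']-1=(gg'-g'g)(g'g)^{-1}$ lies in $\mathfrak m$ and is congruent to $gg'-g'g$ modulo $2\mathfrak m$. It also lies in $J$, because $\tr[g,g']\equiv2\bmod8$ forces the sign in \eqref{eq-beta} to be $+1$. Now
\[
g\varphi-\varphi g=\mat0{2b}{-2c}0,\qquad (gg'-g'g)_{11}=bc'-b'c,\qquad 2^k\pi\in J.
\]
If the two homomorphisms were distinct, $J\cap\mathfrak m$ would therefore surject onto $\mathfrak m/2\mathfrak m$. Nakayama's lemma would give $2^k\in J$, which is impossible with a point of order $32$. This proves the claim.

Let $j'$ and $j''$ be the $j$-invariants of the curves at the ends of the path, with the other coordinates of $E_0$, and put $K=\Q(j')$. On $\Gamma_K$ our two homomorphisms cut out the $2$-division fields of these curves, namely $K(\sqrt{j'-1728})$ and $K(\sqrt{j''-1728})$. So we have a $K$-point on the double cover $X$ of $X_0(2^k)$ obtained by adjoining a square root of $(j'-1728)(j''-1728)$.

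At the cusps, this function has poles of orders $9,3,3,9$ if $k=3$, and $17,5,2,2,5,17$ if $k=4$. Thus four cusps ramify, and $X$ has positive genus. On $X_0(64)$, the curves at the interior vertices of the path of length $6$ have rational $2$-torsion, so $X$ is a quotient of $X_0(64)$ over $\Q$. By (F1), this contradicts Lemma~\ref{lem-cover} with $\ell=3$.
\end{proof}

\section{Examples for each torsion structure}

Lemmas~\ref{lem-cm} and~\ref{lem-twist}, Corollary~\ref{cor-odd} and Proposition~\ref{prop-two} show that no group outside the two lists of Theorem~\ref{thm-main} can occur. It remains to realize those that are listed.

\begin{lemma}\label{lem-cyclic}
Let $E/F$ be a non-CM $\Q$-curve with an $F$-point $Q$ of order $p^k>1$. There is an $F$-isogeny $E\to E'$ of $p$-power degree such that $E'(F)(p)$ is cyclic of order at least $p^k$.
\end{lemma}

\begin{proof}
The image of $\Gamma_F$ in $\GL(T_pE)$ is open, so there is a maximal $F$-rational cyclic $p$-subgroup $C$ with $C\cap\langle Q\rangle=0$. The image of $Q$ in $E'=E/C$ has order $p^k$. If all of $E'[p]$ were rational over $F$, we could enlarge $C$.
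\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm-main}]
Theorem~\ref{thm-old} supplies all the noncyclic groups in both lists, and the odd parts of orders $1$, $5$, $7$ and $13$. We construct the remaining cyclic groups.

\begin{itemize}
\item \emph{Orders $9$, $15$, $21$ and $16$.} Apply Lemma~\ref{lem-cyclic} with $p=3$ to curves with torsion $\Z/6\Z\oplus\Z/6M\Z$ for $M=3,5,7$, and with $p=2$ to a curve with torsion $\Z/2\Z\oplus\Z/16\Z$. The upper bounds already proved show that the resulting groups are no larger than claimed.

\item \emph{Order $3$.} Start from the curve with odd part $\Z/15\Z$, and divide repeatedly by the $F$-rational $5$-torsion until none is left. The process ends, because $\mu_5\not\subseteq F$ prevents backtracking and the image of $\Gamma_F$ fixes only finitely many vertices.

\item \emph{Order $19$.} Let $\mathfrak p$ be a prime of $\Z[\zeta_3]$ over $19$, and let $\psi$ be the character of $\Gamma_{\Q(\zeta_3)}$ on the $\mathfrak p$-torsion of $y^2=x^3+1$. Then $\psi^6$ has order dividing $3$, so it is trivial on $\Gamma_F$. Hence $\Gamma_F$ acts on the $\mathfrak p$-torsion through automorphisms of the curve, and a sextic twist over $F$ has a point of order $19$.

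\item \emph{Order $37$.} A twist of $y^2+xy+y=x^3+x^2-8x+6$ has a point of order $37$ over $\Q(\sqrt5,\cos(2\pi/7))\subseteq F$; see \cite{elkies1} and the introduction of \cite{DKSS}.

\item \emph{Orders $4$ and $8$.} Let $H_1$ be the group of $g\in\GL_2(\Z_2)$ with $g\equiv1\bmod2$, and $H_2$ the group of those with $g\equiv\diag(1,\pm1)\bmod4$. Their modular curves are isomorphic to $\mathbb P^1_\Q$. By Hilbert's irreducibility theorem, each group is, up to sign, the $2$-adic image of a non-CM curve over $\Q$. As $H_i$ is a pro-$2$ group, the image of $\Gamma_F$ is generated by its squares. For $H_1$ this image is trivial modulo $4$ and contains the scalar $5=\mat122{-1}^2$. For $H_2$ it is trivial modulo $8$ and contains the scalar $25$. These scalars bound the exponent of the $2$-primary torsion by $4$ and $8$ throughout the $F$-isogeny class. Now apply Lemma~\ref{lem-cyclic}.

\item \emph{$2$-primary parts of orders $1$ and $2$.} Neither $\sqrt[9]2$ nor $\sqrt[4]2$ lies in $F$. So $y^2=x^3+\sqrt[3]2$ has no $F$-point of order $2$. On $y^2=x^3+\sqrt2\,x$, the only $F$-point of order $2$ is $(0,0)$, and it is not divisible by $2$ over $F$.\qedhere
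\end{itemize}
\end{proof}

\end{document}
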